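# Exact exponent of the largest dynamical barrier in the one-dimensional long-range Ising spin-glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Ising spin-glass on a ring of $N$ sites with couplings $J(r)\propto r^{-\sigma}$, we study the equilibrium time $t_{eq}(N)$, defined as the inverse gap of the Metropolis dynamics. In the whole extensive region $1/2<\sigma<1$, we prove that $\ln t_{eq}(N)$ is at most of order $N^{2-2\sigma}$ at every positive temperature, and exactly of this order at every sufficiently low temperature. The barrier exponent is thus $\psi=2-2\sigma$, instead of the numerical estimate $\psi\simeq0.33$ or the renormalization prediction $\psi=1-\sigma$.

## I. Introduction

The slowest relaxation of a spin-glass of $N$ spins is usually described by a barrier exponent $\psi$,

$$\mathbb E\ln t_{eq}(N)\sim N^{\psi},\tag{1}$$

where $\mathbb E$ is the disorder average. We first summarize what is known about $\psi$.

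### A. Largest barrier in the mean-field model

For the Sherrington–Kirkpatrick (SK) model, the value $\psi=1/3$ was long accepted (see the references in [1]). Sellke [2] proved that the inverse gap is in fact exponential in $N$ at low temperature. His proof uses exceptional configurations in which almost all local fields are bounded away from zero. Earlier, Ben Arous and Jagannath [3] had obtained exponentially small gaps in mean-field models from free-energy barriers for the overlap.

### B. Largest barrier in the long-range model

For the model of Kotliar, Anderson and Stein [4] with $1/2<\sigma<1$, three different answers have been proposed.

- Monthus and Garel [1] computed the gap for $N\le20$ at $T=T_c/2$ and found $\psi\simeq0.33$, independently of $\sigma$.
- A real-space renormalization by Monthus [5] gave $\psi=1-\sigma$.
- Billoire [6] simulated the equilibrium autocorrelation time for $N\le1024$, and could not exclude $\psi=0$ in the non-mean-field region.

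The statics has recently become rigorous. Franz [7] proved spin-glass order at low temperature; an independent proof by Okuyama and Ohzeki is reported there. Franz, Parisi and Ricci-Tersenghi [8] proved replica symmetry breaking. We know of no rigorous determination of $\psi$ for any $\sigma\in(1/2,1)$.

### C. Organization of the paper

We prove that for every $1/2<\sigma<1$ there is $T_0(\sigma)>0$ such that, for $0<T\le T_0(\sigma)$ and all large $N$,

$$\boxed{\;c\,N^{2-2\sigma}\le\mathbb E\ln t_{eq}(N)\le C\,N^{2-2\sigma}\;}\tag{2}$$

with positive constants depending on $\sigma$ and $T$. The same scaling holds in probability, and the upper bound holds at every $T>0$.

Section II collects the static results that we use. Section III proves the upper bound. Section IV shows that rare regions of the disorder turn nonlinear functions of the overlap into two-spin observables. Section V uses this to prove the lower bound, and Section VI concludes.

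## II. Reminder on the statics of the long-range spin-glass

### A. Definition of the model

Let $d_{ij}=\min(|i-j|,N-|i-j|)$ be the arc distance on the ring, and $r_{ij}=(N/\pi)\sin(\pi d_{ij}/N)$ the chord distance. As in [1], the couplings are $J_{ij}=c_N\epsilon_{ij}r_{ij}^{-\sigma}$, with independent standard Gaussians $\epsilon_{ij}$ and $c_N^{-2}=\sum_{j\ne1}r_{1j}^{-2\sigma}$. For $\sigma>1/2$, $c_N$ has a positive limit. With $\beta=1/T$, the Gibbs measure is

$$\mu(S)\propto e^{H(S)},\qquad H(S)=\beta\sum_{i<j}J_{ij}S_iS_j.\tag{3}$$

Brackets denote averages over independent replicas drawn from $\mu$. The overlap of two configurations $S,\tau$ is $q=N^{-1}\sum_iS_i\tau_i$. Throughout, $\sigma\in(1/2,1)$ and $T$ are fixed, $N$ is large, the constants $c,C$ do not depend on $N$, and

$$K\equiv N^{2-2\sigma}.\tag{4}$$

The bond variances in $H$ are $v_{ij}=\beta^2c_N^2r_{ij}^{-2\sigma}$. The *arc model* has instead $v^{arc}_{ij}=\beta^2c_N^2d_{ij}^{-2\sigma}$. Since $0\le v_{ij}-v^{arc}_{ij}\le Cd_{ij}^{2-2\sigma}/N^2$,

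$$\sum_{j\neq i}(v_{ij}-v^{arc}_{ij})\le CK/N.\tag{5}$$

### B. Locking of local overlaps

Let $q_I$ be the overlap on an interval $I$. In both models,

$$\mathbb E\langle(q_I-q)^2\rangle\le C|I|^{-(1-\sigma)}.\tag{6}$$

This is Eq. (14) of [7] for the arc model. We recall the derivation to show that it also covers the chord distance.

Let $Q_j$ be the average of $q_I^2$ over the $N$ intervals of length $j$. Let $\mathcal X_j$ be the Gaussian Hamiltonian with covariance $NQ_j/2$, and write $\mathsf p=N^{-1}\mathbb E\ln Z$. For any $G$ with independent centered Gaussian bonds and shift-invariant law, Lemma 4 of [7] states that

$$0\le\mathsf p(G+\sqrt y\,\mathcal X_N)-\mathsf p(G+\sqrt y\,\mathcal X_j)\le4096\sqrt{y/j}.$$

Moreover, $\mathsf p$ is concave in the bond variances (a theorem of Pei, see Lemma 6 of [7]).

Since $v_{ij}\ge c\,d_{ij}^{-2\sigma}$, we can write $H=G+\sqrt y\,\mathcal X_k$ with $k=\min(2j,N)$ and $y=ck^{1-2\sigma}$. Concavity along the interpolation from $\mathcal X_k$ to $\mathcal X_j$ gives $(y/4)\,\mathbb E\langle Q_j-Q_k\rangle\le4096\sqrt{y/j}$. Summing over successive doublings yields Eq. (6).

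### C. Overlap fluctuations at low temperature

Theorem 1 of [8] concerns couplings of variance $d_{ij}^{-2\sigma}$ at temperature $T'$. In zero field it provides $a_1,a_2,T_1>0$ and $N_0$ such that

$$a_1T'\le\mathbb E\langle q^4\rangle-(\mathbb E\langle q^2\rangle)^2\le1-\mathbb E\langle q^2\rangle\le a_2T'\tag{7}$$

for all $T'\le T_1$ and $N\ge N_0$. It applies to our arc model with $T'=T/c_N$.

### D. Concentration of the gauge-fixed couplings

Write $H=\sum_eb_eg_eS_e$, where the $g_e$ are independent standard Gaussians and $S_e=S_iS_j$. A pair of sites may carry several bonds $e$. Let $P$ be the joint law of $g$ and of $S\sim\mu$.

The partition function is gauge invariant. Hence the variables $\tilde g_e=g_eS_e$ have density proportional to

$$\exp\Big(-\tfrac12|\tilde g|^2+\sum_eb_e\tilde g_e-\ln Z(\tilde g)\Big).$$

This density is strongly log-concave because $\ln Z$ is convex. Such conditional log-concavity is also used in [7,9].

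By the Bakry–Émery criterion [10], every $L$-Lipschitz function $\mathcal O(\tilde g)$ satisfies $\mathbb E_Pe^{s(\mathcal O-\mathbb E_P\mathcal O)}\le e^{s^2L^2/2}$. The variational formula for the relative entropy $D$ then gives, for any other law $Q$ of $(g,S)$,

$$\mathbb E_Q|\mathcal O-\mathbb E_P\mathcal O|\le L\sqrt{2D(Q\|P)+2\ln2}.\tag{8}$$

## III. Upper bound on the largest dynamical barrier

The interaction between two halves of the ring has variance of order $K$. On exceptional configurations, however, it is much larger than $K$, and the gap is sensitive to every configuration. We show that exceptional configurations can be relaxed scale by scale without crossing a barrier larger than $CK$.

### A. Metropolis dynamics

Let $S^{(i)}$ be $S$ with spin $i$ reversed. This flip occurs at rate $\min(1,\mu(S^{(i)})/\mu(S))$. The inverse gap is

$$t_{eq}=\sup_f\frac{\mathrm{Var}_\mu f}{\mathcal E(f)},\qquad\mathcal E(f)=\frac12\sum_{S,i}\min\big(\mu(S),\mu(S^{(i)})\big)\big(f(S)-f(S^{(i)})\big)^2.\tag{9}$$

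The choice $f=S_1$ gives $t_{eq}\ge1/2$, and $t_{eq}=1/2$ for $H=0$. Since $\mathrm{Var}_\mu f=\min_a\langle(f-a)^2\rangle$, any two Hamiltonians satisfy

$$|\ln t_{eq}(H)-\ln t_{eq}(H')|\le2\max_S|H(S)-H'(S)|.\tag{10}$$

### B. Blocks and regular configurations

At each level $n=0,\dots,\lceil\log_2N\rceil$, cut $\{1,\dots,N\}$ into consecutive blocks of length $2^n$, the last one possibly shorter. There are at most $4N$ blocks in all. Let $\mu_I$ and $\langle\cdot\rangle_I$ denote the Gibbs measure of the isolated block $I$.

Take blocks $I,I'$ whose levels differ by at most one, the larger level being $n$. For disjoint subintervals $V\subset I$ and $V'\subset I'$, define

$$X_{VV'}(\xi,\xi')=\beta\sum_{i\in V,\,j\in V'}J_{ij}\xi_i\xi'_j.$$

Its standard deviation is at most

$$s_{II'}\equiv C\,2^{n(1-\sigma)}\big(1+2^{-n}\mathrm{dist}(I,I')\big)^{-\sigma}.$$

Because $\sigma<1$, we have $\sum_{I'}s_{II'}\le s_*\equiv C\sqrt K$. Put

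$$M_{II'}=\max_{V,V'}\frac{|X_{VV'}|}{s_{II'}},\qquad\Psi_{II'}=e^{M_{II'}^2/8},\qquad\mathcal R_I(\xi)=\Psi_{II}(\xi,\xi)+\sum_{I'}\langle\Psi_{II'}(\xi,\cdot)\rangle_{I'}.\tag{11}$$

To bound the mean of $\mathcal R_I$, fix $V,V'$ and condition on all bonds except those joining $V$ to $V'$. Let $Y$ be the contribution of these last bonds to the Hamiltonian of $I$, and let $\langle\cdot\rangle_0$ be the measure without them. By Jensen's inequality, the density of $\mu_I$ with respect to that measure is at most $e^{Y(\xi)-\langle Y\rangle_0}$. The same holds for $I'$.

The product of the two densities is therefore at most $e^G$, where $G$ is a centered Gaussian of standard deviation at most $4s_*$. By Cauchy–Schwarz,

$$\mathbb E\big\langle e^{X_{VV'}^2/(8s_{II'}^2)}\big\rangle\le2^{1/4}e^{16s_*^2}.$$

This also holds when $I=I'$ and $\xi=\xi'$. The number of terms is polynomial in $N$. By Markov's inequality, with probability at least $1-e^{-K}$,

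$$\sum_I\langle\mathcal R_I\rangle_I\le e^{C_1K}.\tag{12}$$

Fix such a sample, and set $D_0=C_2K$ with $C_2$ large. Call a configuration $\xi$ on $I$ *regular* if $\mathcal R_I(\xi)\le e^{D_0}$.

### C. A sweep from small to large scales

Start from an arbitrary configuration. For $n=1,2,\dots$, resample each block of level $n$ in turn from $\mu$ conditioned on the spins outside it. The last update resamples the whole ring, so its output has law $\mu$.

At every stage, the configuration consists of pieces $\xi_{I'}$ on blocks of two consecutive levels. We follow the property

$(\ast)$ all pieces are regular, and $\Psi_{I'I''}(\xi_{I'},\xi_{I''})\le e^{2D_0}$ for any two of them.

It holds initially by Eq. (12), since the level-zero measures are uniform on two points.

Suppose that $(\ast)$ holds before $I$ is updated. The interaction with the outside is $\Phi(\xi)=\sum_{I'}X_{II'}(\xi,\xi_{I'})$, summed over the outside pieces. It is odd in $\xi$, so $\langle e^\Phi\rangle_I\ge1$. The new piece thus has density at most $e^{\Phi}$ with respect to $\mu_I$. Moreover

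$$2|\Phi|\le\sum_{I'}\frac{s_{II'}}{s_*}\Big(\frac{M_{II'}^2}{16}+16s_*^2\Big).$$

Hölder's inequality and the regularity of the outside pieces give

$$\langle e^{2\Phi}\rangle_I\le e^{16s_*^2+D_0/2}.\tag{13}$$

Say that the update *fails* if the new piece $\xi$ is not regular, or if $\Psi_{II'}(\xi,\xi_{I'})>e^{2D_0}$ for some piece present before the update, including those inside $I$. Under $\mu_I$ this has probability at most $(e^{C_1K}+N)e^{-D_0}$. By Eq. (13) and Cauchy–Schwarz, the actual probability of failure is at most $e^{-K}$ when $C_2$ is large. An update that does not fail preserves $(\ast)$.

Let $\xi'$ be the old configuration on $I$. Call $(\xi',\xi)$ *admissible* if, for every cut of $I$ into a left part $V$ and a right part $V'$, the four numbers

$$X_{VV'}(\xi,\xi),\quad X_{VV'}(\xi,\xi'),\quad X_{VV'}(\xi',\xi),\quad X_{VV'}(\xi',\xi')\tag{14}$$

have modulus at most $\Gamma\equiv16s_*\sqrt{D_0}=O(K)$. This relation is symmetric. An update that does not fail is admissible: $\xi'$ has at most two pieces, so each number is a sum of at most four terms, each bounded by $4s_*\sqrt{D_0}$.

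Let $\Pi_I$ be the update of $I$ in which non-admissible moves are rejected. It is reversible for $\mu$. Let $\Pi$ be the product of the $\Pi_I$ along the sweep. We have shown that

$$\max_S\|\Pi(S,\cdot)-\mu\|_{TV}\le4Ne^{-K}.$$

The operator $\Pi-\mu$ thus has norm at most $8Ne^{-K}$ on $L^\infty$, and at most $2$ on $L^1(\mu)$. By interpolation, its norm on $L^2(\mu)$ is at most $1/2$. For centered $f$, telescoping gives

$$\tfrac12\|f\|\le\|f-\Pi f\|\le\sum_I\|f-\Pi_If\|\le\sum_I\sqrt{2\mathcal E_I(f)},\tag{15}$$

where $\mathcal E_I(f)=\langle f\,(1-\Pi_I)f\rangle$.

### D. Comparison with single spin-flips

We use canonical paths [11]. Fix the spins outside $I$, and let $\rho$ be the conditional measure on $I$. Join $\xi'$ to $\xi$ through $z_k=(\xi_{\le k},\xi'_{>k})$, and put $\bar z_k=(\xi'_{\le k},\xi_{>k})$.

The external fields cancel in the ratio $\rho(\xi)\rho(\xi')/\rho(z_k)\rho(\bar z_k)$, which involves only the four numbers (14). For an admissible pair, this gives

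$$\rho(\xi)\rho(\xi')\le e^{4\Gamma}\min\big(\rho(z_{k-1}),\rho(z_k)\big)\,\big(\rho(\bar z_{k-1})+\rho(\bar z_k)\big).$$

The map $(\xi,\xi')\mapsto(z_{k-1},\bar z_{k-1})$ is a bijection. Applying Cauchy–Schwarz along the path and summing over $\bar z_{k-1}$, we obtain $\mathcal E_I(f)\le2Ne^{4\Gamma}\mathcal E(f)$. Equation (15) then yields $t_{eq}\le256N^3e^{4\Gamma}$.

On the exceptional samples, Eq. (10) gives $\ln t_{eq}\le2\beta\sum_{i<j}|J_{ij}|$, so they contribute at most $CN^2e^{-K/2}$ to the average. We have proved that, **at every $T>0$,**

$$\mathbb P(\ln t_{eq}>CK)\le e^{-K},\qquad\mathbb E\ln t_{eq}\le CK.\tag{16}$$

## IV. Functions of the overlap from rare regions of the disorder

Gaussian integration by parts only produces quadratic forms in the variables $S_i\tau_i$, whereas we shall need threshold functions of the overlap. We obtain them from regions where the couplings happen to form a logical circuit. These regions have a tiny but positive density, and the model is not modified.

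### A. Statement of the representation

For small $\kappa>0$, split each bond into three independent parts,

$$\beta J=b^0g^0+b^1g^1+b^2g^2,$$

with variances $(1-\kappa^2)v^{arc}$, $\kappa^2v^{arc}$ and $v-v^{arc}$. The superscripts are labels, and the third part is absent in the arc model.

Given offsets $j_1,\dots,j_R$ and weights $w_x(g^0)\in[0,1]$, define

$$q^{(x)}(S,\tau)=\frac1R\sum_{r=1}^RS_{x+j_r}\tau_{x+j_r},\qquad[f](S,\tau)=\frac{\sum_xw_xf(q^{(x)})}{\sum_xw_x}.\tag{17}$$

Uniform weights are used if the denominator vanishes. A *test function* is either $\varphi=[f]$ with $f$ even, or $\varphi=[f]^2$ with $f$ odd, where $|f|\le1$.

**Claim.** For all $\gamma,\eta>0$, one can choose $R$, $\kappa$, the offsets and the weights so that the following hold in both models for large $N$. The numbers $R$, $\kappa$ and the constants depend on $\gamma,\eta$, but not on $N$ or $f$.

**(a)** One has $\mathbb E\langle[\,|\cdot-q|\,]\rangle\le\gamma$. Moreover $\sum_xw_x\ge cN$ with probability tending to one.

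**(b)** For each test function there is a form

$$\hat\varphi(S,\tau)=a_0+\sum_{i<j}a_{ij}S_iS_j\tau_i\tau_j,\qquad\sum_{i<j}|a_{ij}|\le C,$$

whose coefficients depend only on $g^0$, such that $|\varphi-\hat\varphi|\le e(S)+e(\tau)$. Here $e(S)\ge0$ is a $C/\sqrt N$-Lipschitz function of $\tilde g$, with $\mathbb E\langle e\rangle\le\eta$.

**(c)** The observable

$$\mathcal O_\varphi=\sum_{i<j}a_{ij}\,\tilde g^1_{ij}/b^1_{ij}\tag{18}$$

equals a $C/\sqrt K$-Lipschitz function of $(\tilde g^0,\tilde g^1)$ plus an error. The error is $o(1)$ in $L^1$ under every law of $(g,S)$ with the correct marginal for $g$. For even $f$, the Lipschitz constant is $C/\sqrt N$.

Sections IV B to IV D prove this claim.

### B. A circuit that does not act back on its inputs

We use quadratic penalties, a standard way to encode logic in Ising ground states [12]. The inputs are $S_{j_1},\dots,S_{j_R}$.

Introduce auxiliary spins $\xi_r=\xi_{\{r\}}$ with penalties $(1-\xi_rS_{j_r})/2$. To each auxiliary spin $s$ associate the bit $n(s)=(1-\xi_1s)/2$. For every $X\subset\{1,\dots,R\}$ with $|X|\ge2$, put $r=\max X$ and add two spins $\xi_X,\xi'_X$ with penalty

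$$\big(n(\xi_{X\setminus r})+n(\xi_r)-n(\xi_X)-2n(\xi'_X)\big)^2.$$

The total penalty $\mathcal P$ is a nonnegative integer. Since $\xi_1^2=1$, it has the two-spin form $\mathcal P=\mathcal P_0-\sum\Theta_{ij}S_iS_j$. The $\Theta_{ij}$ are multiples of $1/4$, and they vanish unless the bond touches an auxiliary spin.

For every input, exactly one auxiliary configuration has $\mathcal P=0$. In it, $n(\xi_X)$ is the parity of $\sum_{r\in X}n(\xi_r)$, so that

$$\xi_X=\prod_{r\in X}S_{j_r}\qquad(|X|\text{ odd}).\tag{19}$$

Place the $m=m(R)$ auxiliary spins on the sites $1,\dots,m$. Let $H_{hole}$ be $H$ without the bonds touching these sites. The removed part has variance at most $Cm$. By Jensen's inequality, the joint law of the disorder and two replicas of $H_{hole}$ therefore has relative entropy at most $Cm$ with respect to the true joint law.

Let $I=(m,m+L]$. Equation (6) and the inequality $Q(\mathcal A)\le(D(Q\|P)+\ln2)/\ln(1/P(\mathcal A))$ show that $\mathbb E\langle|q_I-q|\rangle_{hole}\to0$ as $L\to\infty$, uniformly in $N$. Fix $L$ so that this quantity is at most $R^{-1/2}$ in both models.

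If the $j_r$ are drawn independently and uniformly in $I$, the mean of $|q^{(0)}-q_I|$ is at most $R^{-1/2}$. Hence some deterministic choice of offsets gives

$$\mathbb E\langle|q^{(0)}-q|\rangle_{hole}\le4R^{-1/2}\tag{20}$$

in both models. This choice may depend on $N$, but it lies in a fixed finite set. We take $R$ with $4R^{-1/2}\le\gamma/2$.

### C. Occurrences of the circuit in the sample

Take $L'>m+L$. Let $\mathcal B$ be the set of bonds with one end in $\{1,\dots,m\}$ and the other in $[-L',L']$. Let $\Omega$ be the finite set of gauge transforms $\Theta^u_{ij}=u_iu_j\Theta_{ij}$, with $u_i=\pm1$. For $\Lambda\ge1$ and $\kappa<1/4$, set

$$w_0=\sum_{\Theta'\in\Omega}\Big(1-\frac1\kappa\sum_{e\in\mathcal B}|b^0_eg^0_e-\Lambda\Theta'_e|\Big)_+,\tag{21}$$

and define $w_x$ by translation. At most one term is nonzero, and $w_0$ is gauge invariant.

The mean $\bar w=\mathbb Ew_0$ is bounded below uniformly in $N$. The weights have a finite range of dependence, so $\omega\equiv\sum_xw_x/(\bar wN)$ tends to $1$ in $L^2$.

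When the nonzero term is $\Theta^u$, call $S$ *correct* at $0$ if $\mathcal P(uS)=0$. The product $w_0\mathbf 1\{S\text{ incorrect}\}$ is given by formula (21) evaluated at $\tilde g^0$, keeping only the $\Theta'$ with $\sum_e\Theta'_e<\mathcal P_0$. It is thus a local Lipschitz function of $\tilde g^0$. Consequently both $\omega$ and

$$\omega_{err}(S)=\frac1{\bar wN}\sum_xw_x\mathbf 1\{S\text{ incorrect at }x\}$$

are bounded and $C/\sqrt N$-Lipschitz.

Now condition on values of $g^0$ on $\mathcal B$ for which $w_0>0$. Up to a constant,

$$H(S)=H_{hole}(S)-\Lambda\mathcal P(uS)+W_1(S)+W_2(S).$$

Here $|W_1|\le\kappa$, and $W_2$ is a centered Gaussian process independent of $H_{hole}$. By Eq. (5), its variance is at most $Cm(\kappa^2+(L'-m)^{1-2\sigma}+K/N)$.

Let $\mu^\circ$ be the measure in which the other spins follow $H_{hole}$ and the auxiliary spins are correct. Without $W=W_1+W_2$, the Gibbs measure is within $2^me^{-\Lambda}$ of $\mu^\circ$ in total variation. Adding $W$ moves it by at most the average of $|e^W-1|$. The conditional mean of $\|\mu-\mu^\circ\|_{TV}$ is therefore as small as we wish when $\Lambda,L',N$ are large and $\kappa$ is small.

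Together with Eq. (20), shift invariance and $\omega\to1$, this proves (a). It also makes $\mathbb E\langle\omega_{err}\rangle$ as small as we wish at fixed $R$.

### D. The quadratic forms

On $\{\pm1\}^R$, expand

$$f\Big(\frac1R\sum_rz_r\Big)=\sum_Xf_X\prod_{r\in X}z_r,\qquad|f_X|\le1.$$

Only sets $X$ whose size has the parity of $f$ occur.

Take $z_r=S_{x+j_r}\tau_{x+j_r}$, and suppose that $S$ and $\tau$ are both correct at $x$. By Eq. (19), each odd monomial equals $S_o\tau_o$ at the corresponding auxiliary site $o$; the gauge signs cancel between the two configurations. Each nonconstant even monomial is a product of two such terms.

Make these substitutions in $\sum_xw_xf(q^{(x)})/(\bar wN)$. The result differs from $[f]$ by at most

$$|\omega-1|+(2^R+1)\big(\omega_{err}(S)+\omega_{err}(\tau)\big).$$

For even $f$, we call the result $\hat\varphi$. For odd $f$, it is a linear form $\sum_i\alpha_iS_i\tau_i$, and $\hat\varphi$ is its square. Since $\omega_{err}\le\omega$, statement (b) holds with

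$$e=C_R\big(\omega_{err}+(1+\omega)|\omega-1|\big),$$

where $C_R$ depends only on $R$.

For (c), first let $f$ be odd. Then $\mathcal O_\varphi=\alpha^T\tilde G\alpha$, where $\tilde G_{ij}=\tilde g^1_{ij}/b^1_{ij}$ has zero diagonal. We have $|\alpha|\le C/\sqrt N$, and the map $\tilde g^0\mapsto\alpha$ is $C/N$-Lipschitz.

Since $b^1_{ij}\ge cN^{-\sigma}$, the standard norm bound for Gaussian matrices gives $\|\tilde G\|\le CN^{\sigma+1/2}$ with probability at least $1-e^{-N}$. This event is gauge invariant. On it, the Lipschitz constant of $\mathcal O_\varphi$ is at most

$$C\big(N^{\sigma+1/2}N^{-1/2}N^{-1}+N^{-1}N^{\sigma}\big)=2C/\sqrt K.$$

For even $f$, only bonds of bounded length occur. The vector $(a_{ij})$ has norm at most $C/\sqrt N$ and is $C/N$-Lipschitz. With probability at least $1-e^{-N}$, the sum of $(g^1_e)^2$ over these bonds is at most $CN$. On this event the Lipschitz constant is $C/\sqrt N$.

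In both cases, extend $\mathcal O_\varphi$ from the good event to the whole space with the same Lipschitz constant. The difference vanishes on that event and is bounded by $N^C(1+|g|)$ elsewhere. This proves (c).

### E. Overlap fluctuations for the chord distance

Let $f$ be even and Lipschitz with $|f|\le1$, and take $\varphi=[f]$. In both models, integration by parts in $g^1$ gives

$$\mathbb E\langle\mathcal O_\varphi\rangle=\mathbb E\langle\hat\varphi(S,S)-\hat\varphi(S,\tau)\rangle,\tag{22}$$

where $\hat\varphi(S,S)$ depends only on $g^0$.

Let $Y$ be the part of $H$ carried by $g^2$. The relative entropy of the chord law of $(g,S)$ with respect to the arc law is

$$\mathbb E\big[\langle Y\rangle-\ln\langle e^Y\rangle_{arc}\big]\le\mathbb E\langle Y\rangle\le CK,$$

by Jensen's inequality, integration by parts and Eq. (5). By Eq. (8) and (c), the two means of $\mathcal O_\varphi$ differ by $O(\sqrt{K/N})+o(1)$, which tends to zero. Using (a) and (b), and then letting $\gamma,\eta\to0$, we obtain

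$$\mathbb E\langle f(q)\rangle-\mathbb E\langle f(q)\rangle_{arc}\to0.\tag{23}$$

Put $y=1-q^2$. For large $N$, Eqs. (7) and (23) give $\mathbb E\langle y^2\rangle\ge a_1T'/2$ and $\mathbb E\langle y\rangle\le2a_2T'$. It follows that $y\ge a_1/(8a_2)$ with probability at least $a_1T'/4$.

Set $q_-=\sqrt{1-a_1/(8a_2)}$ and fix $q_+\in(\sqrt{q_-},1)$. Neither number depends on $T$. For $T$ small, Markov's inequality gives $|q|\ge q_+$ with probability at least $1/2$.

Thus **for $T\le T_0(\sigma)$** there are $p>0$ and $q_\pm\in(0,1)$ such that, for all large $N$,

$$q_-<q_+^2,\qquad\mathbb E\langle\mathbf 1_{|q|\le q_-}\rangle\ge p,\qquad\mathbb E\langle\mathbf 1_{|q|\ge q_+}\rangle\ge p.\tag{24}$$

## V. Lower bound on the largest dynamical barrier

In this section, $T$ is any temperature at which condition (24) holds.

The idea is to surround each configuration by a shell that the dynamics must cross, and to favor slightly the configurations whose shell has a small weight. If no shell were a bottleneck, a sum rule would force one configuration to lie in the shells of many mutually distant replicas. This is geometrically impossible.

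### A. The shell function and the tilted measure

Fix $t_\pm$ with $q_-<t_-<t_+^2$ and $0<t_+<q_+$. Let $\lambda\le1/20$ be a small positive number, and put $\eta=\lambda^2$.

A *ramp* on $[t,t+\Delta]$ is the odd function equal to $0$ on $[0,t]$, equal to $1$ on $[t+\Delta,1]$, and linear in between. Choose a ramp $f_-$ inside $[q_-,t_-]$ and a ramp $f_+$ inside $[t_+,q_+]$, such that $|q|$ falls in each open ramp interval with probability at most $\eta$. By the pigeonhole principle, this is possible with $\Delta$ independent of $N$.

Apply Section IV with $\gamma=\eta\Delta$, and define

$$A_\pm=[f_\pm],\qquad B_\pm=[\,|f_\pm|\,],\qquad U_\pm=B_\pm-A_\pm^2.\tag{25}$$

Pointwise, $0\le|A_\pm|-A_\pm^2\le U_\pm\le B_\pm\le1$. By (a) and Eq. (24),

$$\mathbb E\langle U_\pm\rangle\le4\eta,\qquad\mathbb E\langle B_+\rangle\ge p-\eta,\qquad\mathbb E\langle B_-\rangle\le1-p+\eta.\tag{26}$$

The shell function is $U\equiv U_+$. With $h=\delta K$, set

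$$Z_S=\sum_\tau\mu(\tau)e^{hU(S,\tau)},\qquad\pi_S(\tau)=\frac{\mu(\tau)e^{hU(S,\tau)}}{Z_S},\qquad\nu(S)\propto\mu(S)Z_S^{-\lambda}.\tag{27}$$

Given the disorder, draw independent pairs $(S^l,\tau^l)$ with $S^l\sim\nu$ and $\tau^l\sim\pi_{S^l}$. From now on, $\mathbb E$ and $\mathbb P$ include this sampling. The constants in $O(\cdot)$ are absolute, and $o(1)$ refers to $N\to\infty$.

Since $1\le Z_S\le e^h$, we have $\nu\le e^{\lambda h}\mu$ and $\pi_S\le e^h\mu$. The laws of $(g,S^l)$ and $(g,\tau^l)$ thus have relative entropy at most $h$ with respect to $P$. By Eq. (8), (b) and (c), we can fix $\delta=\delta(\lambda)>0$, independent of $N$, such that

$$\mathbb Ee(S^l)\le2\eta,\qquad\mathbb Ee(\tau^l)\le2\eta,\qquad\mathbb E\big|\mathcal O_\varphi(S^1)-\mathbb E\langle\mathcal O_\varphi\rangle\big|\le\eta.\tag{28}$$

The last bound is where the scale $K$ enters: its left side is at most $C\sqrt{h/K}+o(1)$.

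Finally, let $\chi$ be the function of the disorder equal to $1$ if $\ln t_{eq}\le h/64$, equal to $0$ if $\ln t_{eq}\ge h/32$, and linear in $\ln t_{eq}$ in between. Our goal is to show that $\mathbb E\chi$ is small.

### B. Sum rule

Let $\varphi$ be one of $B_\pm,A_\pm^2$, so that $\varphi(S,S)=1$. Put

$$\varphi_l=\varphi(S^1,S^l)-\lambda\varphi(S^1,\tau^l).$$

Let $F\in[0,1]$ be a function of $g^0,S^1,\dots,S^n$, possibly multiplied by $\chi$. We claim the following tilted form of the Ghirlanda–Guerra identities [13]:

$$\mathbb E\,F\Big(\sum_{l=1}^n\varphi_l-n\varphi_{n+1}-1+\mathbb E\langle\varphi\rangle\Big)=O(n\eta).\tag{29}$$

To prove it, note that $U$ does not depend on $g^1$. Hence

$$\frac1{b^1_{ij}}\frac{\partial\ln\nu(S)}{\partial g^1_{ij}}=u_{ij}(S)-\nu(u_{ij}),\qquad u_{ij}(S)=S_iS_j-\lambda\,\pi_S(\tau_i\tau_j).$$

Integration by parts gives

$$\mathbb E[F\,\mathcal O_\varphi(S^1)]=\mathbb E\,F\Big(\sum_{l=1}^n\hat\varphi_l-n\hat\varphi_{n+1}\Big)+o(1).$$

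The $o(1)$ comes from differentiating $\chi$. That derivative is taken in a direction which changes $H$ at a rate at most $\sum|a_{ij}|\le C$. By Eq. (10), it is at most $C/h$.

By Eq. (28), the left side equals $\mathbb EF\cdot\mathbb E\langle\mathcal O_\varphi\rangle+O(\eta)$. Insert Eq. (22), then replace each $\hat\varphi$ by $\varphi$ using (b) and Eq. (28). This proves Eq. (29).

Now take $n=1$ and $F=1$, and subtract the identities for $B_\pm$ and $A_\pm^2$. With Eq. (26), we find

$$\mathbb EU_\pm(S^1,S^2)+\lambda\,\mathbb E\big[U_\pm(S^1,\tau^1)-U_\pm(S^1,\tau^2)\big]=O(\lambda^2).$$

Since $0\le U_\pm\le1$, this implies

$$\mathbb EU_\pm(S^1,S^2)=O(\lambda),\qquad\mathbb E\big[U(S^1,\tau^1)-U(S^1,\tau^2)\big]\le O(\lambda).\tag{30}$$

### C. Many distant replicas with heavy neighborhoods

Let $I^\pm_{ll'}$ be the indicator of $|A_\pm(S^l,S^{l'})|>1/2$. If $|A|>1/2$, then $1-B\le2B(1-B)\le2U$. Otherwise $B=U+A^2\le U+B/2$. In both cases,

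$$|I^\pm-B_\pm|\le2U_\pm.\tag{31}$$

Equations (29) to (31) therefore give

$$n\,\mathbb E[FI^\pm_{1,n+1}]=\mathbb EF\cdot\mathbb E\langle B_\pm\rangle+\sum_{l=2}^n\mathbb E[FI^\pm_{1l}]+O(n\lambda).\tag{32}$$

We use this relation in two ways.

**(i) Distant replicas.** Let $\mathcal F_n$ be the event that $I^-_{ll'}=0$ for all $l<l'\le n$, and take $F=\chi\mathbf 1_{\mathcal F_n}$. By Eqs. (26), (32) and symmetry, for each $l\le n$,

$$\mathbb E[FI^-_{l,n+1}]\le\frac{1-p}{n}\,\mathbb EF+O(\lambda).$$

A union bound gives $\mathbb E[\chi\mathbf 1_{\mathcal F_{n+1}}]\ge p\,\mathbb E[\chi\mathbf 1_{\mathcal F_n}]-O(n\lambda)$. Hence, for every $k$,

$$\mathbb E[\chi\mathbf 1_{\mathcal F_k}]\ge p^{k-1}\mathbb E\chi-O(k^2\lambda).\tag{33}$$

On $\mathcal F_k$, Eq. (31) gives $B_-\le2U_-$ for each pair. By Eq. (30) and Markov's inequality, outside a part of $\mathcal F_k$ of probability $O(k^3\lambda)$,

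$$\sum_{l<l'\le k}B_-(S^l,S^{l'})\le1/k.\tag{34}$$

**(ii) Heavy neighborhoods.** Let $\mathcal G_n$ be the event that $I^+_{1l}=0$ for $2\le l\le n$. Equation (32) gives $\mathbb P(\mathcal G_{n+1})\le(1-p/n)\mathbb P(\mathcal G_n)+O(\lambda)$, so that

$$\mathbb P(\mathcal G_n)\le n^{-p}+O(n\lambda).$$

Define the neighborhood $\mathcal N_S=\{\tau:A_+(S,\tau)>1/2\}$. The measures $\mu$ and $\nu$ are even, while $A_+$ is odd. Thus $\mu(\mathcal N_S)\le1/2$, and

$$\mathbb P(\mathcal G_n)=\mathbb E\big(1-2\nu(\mathcal N_{S^1})\big)^{n-1}\ge e^{-1}\,\mathbb P\big(2\nu(\mathcal N_{S^1})\le1/n\big).$$

Take $n=\lceil\lambda^{-1/2}\rceil$ and use $\nu\le e^{\lambda h}\mu$. Except with probability $O(\lambda^{p/2})$,

$$\mu(\mathcal N_{S^1})\ge\frac{e^{-\lambda h}}{2n}.\tag{35}$$

### D. Consequence of a short equilibrium time

Let $\partial\mathcal N_S$ be the set of configurations of $\mathcal N_S$ that can leave it by one flip. Using the indicator of $\mathcal N_S$ in Eq. (9) gives

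$$\mu(\partial\mathcal N_S)\ge\frac{\mu(\mathcal N_S)}{2Nt_{eq}}.$$

One flip changes $A_+$ by at most $2R/\sum_xw_x$. By (a), this is below $1/10$ with probability $1-o(1)$. On $\partial\mathcal N_S$ we then have $1/2<A_+\le3/5$, and hence $U\ge0.24$.

If moreover $\chi>0$ and Eq. (35) holds, then for large $N$

$$\ln Z_{S^1}\ge0.24h-\lambda h-\frac h{32}-\ln(4nN)\ge\frac h8.\tag{36}$$

We now show that $\tau^2$, although drawn around $S^2$, also lies in the shell of $S^1$. Put

$$Y_1=\ln\frac{\pi_{S^2}(\tau^2)}{\pi_{S^1}(\tau^2)},\qquad Y_2=\ln\frac{\pi_{S^2}(\tau^2)}{\mu(\tau^2)}.$$

Both satisfy $\mathbb Ee^{-Y}=1$, so their negative parts have mean at most $1$. The terms $\ln Z_{S^1}$ and $\ln Z_{S^2}$ cancel in $\mathbb EY_1$, and Eq. (30) gives $\mathbb EY_1\le O(\lambda h)$.

Since $Y_1-Y_2=\ln Z_{S^1}-hU(S^1,\tau^2)$, we obtain

$$\mathbb E\big(\ln Z_{S^1}-hU(S^1,\tau^2)\big)_+\le O(\lambda h)+2.$$

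With Eq. (36) and Markov's inequality, this yields

$$\mathbb P\big(\chi>0,\ U(S^1,\tau^2)<1/16\big)\le O(\lambda^{p/2})+o(1).\tag{37}$$

### E. Geometric obstruction

Take any configurations $S^1,\dots,S^k,\tau$ and any position $x$. Suppose that $|q^{(x)}(S^l,S^{l'})|\le t_-$ for all $l\ne l'$. Let $j$ be the number of indices $l$ with $|q^{(x)}(S^l,\tau)|>t_+$.

Add these $j$ configurations with suitable signs, and apply Cauchy–Schwarz on the $R$ input sites. This gives $jt_+\le(j+j^2t_-)^{1/2}$, that is

$$j\le k_0\equiv\frac1{t_+^2-t_-}.$$

If the supposition fails, then $|f_-(q^{(x)})|=1$ for some pair. Averaging over $x$, we find in all cases

$$\sum_{l=1}^kB_+(S^l,\tau)\le k_0+k\sum_{l<l'}B_-(S^l,S^{l'}).\tag{38}$$

Fix an integer $k>16(k_0+1)$, which does not depend on $\lambda$, and take $\tau=\tau^{k+1}$. Consider the event $\{\chi>0\}\cap\mathcal F_k$, and remove the exceptional sets of Eq. (34) and of Eq. (37) for the $k$ pairs $(S^l,\tau)$.

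On what remains, the left side of Eq. (38) is at least $k/16$, because $B_+\ge U$. The right side is at most $k_0+1$. So nothing remains, and Eq. (33) gives

$$p^{k-1}\,\mathbb E\chi\le O(k^3\lambda)+O(k\lambda^{p/2})+o(1).$$

Now $\mathbb P(\ln t_{eq}\le\delta(\lambda)K/64)\le\mathbb E\chi$, and $\lambda$ is arbitrarily small. We have proved that, **under condition (24),**

$$\lim_{\epsilon\to0}\ \limsup_{N\to\infty}\ \mathbb P\big(\ln t_{eq}\le\epsilon N^{2-2\sigma}\big)=0.\tag{39}$$

Since $t_{eq}\ge1/2$, it follows that $\mathbb E\ln t_{eq}\ge cK$. Together with Eqs. (16) and (24), this proves Eq. (2).

### F. Discussion

For the values $\sigma=0.65,\,0.75,\,0.85$ studied in [1], the low-temperature exponents are $\psi=0.7,\,0.5,\,0.3$. The value $1/3$ occurs only at $\sigma=5/6$. The exponent is twice the prediction of [5], and as $\sigma\to1/2$ it tends to the SK value $\psi=1$ of [2].

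We have not shown that $T_0(\sigma)\ge T_c(\sigma)/2$. At the temperature used in [1], the lower bound therefore rests on the static condition (24). The upper bound holds there unconditionally, and it excludes $\psi=1/3$ for every $\sigma>5/6$.

Our result is asymptotic, and the constant $c$ produced by the proof is very small. It says nothing about the effective slope for $N\le20$.

Finally, $t_{eq}$ is the slowest relaxation time of the sample, and it may be set by traps of very small Gibbs weight. As stressed in [2] for the SK model, relaxation from a typical configuration may be faster. Equation (2) thus does not fix the exponent of the autocorrelation time measured in [6].

## VI. Conclusion

For the one-dimensional long-range Ising spin-glass at low temperature, we have proved that the largest dynamical barrier has the exponent

$$\psi(\sigma)=2-2\sigma\qquad(1/2<\sigma<1),\tag{40}$$

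with no logarithmic correction, both on average and in probability. The barrier thus scales as the variance of the interaction between two halves of the system.

The upper bound holds at all temperatures, and the lower bound holds wherever the overlap distribution satisfies Eq. (24). Whether this condition persists up to $T_c(\sigma)$ remains open. The region $0<\sigma\le1/2$ has not been treated here.
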